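\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathfrak M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp mass bounds for Riesz pseudo-balayage]{Sharp mass bounds for inner Riesz pseudo-balayage and the solvability of minimum energy problems with external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C15; Secondary 31B15}
\keywords{Ugaheri's maximum principle, inner Riesz pseudo-balayage, Gauss variational problem}

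\begin{abstract}
Consider the Riesz kernel $|x-y|^{\alpha-n}$, $0<\alpha<n$, on $\R^n$, and the problem of minimizing the energy of a probability measure on a quasiclosed set $A$ in the external field $-U^\omega$ of a signed measure $\omega$. Under regularity assumptions on $\omega$, Zorii showed that a minimizer exists precisely when $A$ has finite inner capacity or the pseudo-balayage $\hat\omega^A$ has mass at least $1$. For $\alpha>2$ she bounded this mass by $2^{n-\alpha}\omega^+(\R^n)$. We prove that for $4\le\alpha<n$ the best constant in this bound, and in the classical weak maximum principle behind it, is
\[H_{n,\alpha}=\frac{\Gamma(\alpha/2)\,\Gamma((n+\alpha)/2-1)}{\Gamma(n/2)\,\Gamma(\alpha-1)}.\]
Thus for $\alpha=4$ the constant $2^{n-4}$ is replaced by $n/4$. For $2<\alpha<4$ we locate the best constant between $H_{n,\alpha}$ and $2^{2-\alpha/2}H_{n,\alpha}$. For each $\alpha>2$ it therefore has the exact order $n^{\alpha/2-1}$ as $n\to\infty$. We also give a necessary and sufficient condition for the existence of a minimizer which holds for every $\alpha\in(0,n)$ and every $\omega$, and in fact for every quasi lower semicontinuous field. As a consequence, for $\alpha\ge4$ and bounded $\omega$, the least attracting charge $\omega^+(\R^n)$ that can hold a unit charge on a conductor of infinite capacity is exactly $1/H_{n,\alpha}$.
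\end{abstract}

\maketitle

\section{The mass of the pseudo-balayage: a motivation and a model case}\label{s1}

Let $n\ge2$, $0<\alpha<n$, and $s:=n-\alpha$. A unit charge placed on a conductor of infinite capacity, and interacting through the Riesz kernel $|x-y|^{-s}$, escapes to infinity unless an external field holds it. We study two questions: which fields hold it, and how small an attracting charge can create such a field?

Zorii \cite{Z} approached these questions through the inner pseudo-balayage. To state her results we need some notation. Let $\M$ be the space of real Radon measures $\mu$ on $\R^n$ with $\int_{|y|>1}|y|^{-s}\,d|\mu|(y)<\infty$, and $\M^+$ its positive cone. The support of $\mu$ is $S(\mu)$, and $\mu$ is \emph{bounded} if $|\mu|(\R^n)<\infty$. Potentials and mutual energies are written
\[U^\mu(x):=\int|x-y|^{-s}\,d\mu(y),\qquad\langle\mu,\nu\rangle:=\int U^\mu\,d\nu.\]
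The measures of finite energy form a pre-Hilbert space $\E$, whose norm $\|\mu\|:=\langle\mu,\mu\rangle^{1/2}$ defines the \emph{strong} topology. The cone $\E^+:=\E\cap\M^+$ is strongly complete, and strong convergence in $\E^+$ implies vague convergence \cite{D,F1}. We write $\E^+(A)$ for the cone of those $\mu\in\E^+$ that are concentrated on $A$, and $c_*$ for inner capacity. A statement holds \emph{n.e.}\ on a set if it fails only on a subset of inner capacity zero.

Throughout, $A\subset\R^n$ is assumed to satisfy
\begin{itemize}
\item[$(\mathcal P)$] \emph{$c_*(A)>0$, and $\E^+(A)$ is strongly closed.}
\end{itemize}
This is the standing assumption of \cite{Z}. Its second part holds for closed sets and, more generally, for quasiclosed sets \cite[Theorem~3.9]{Z1}.

The \emph{inner pseudo-balayage} $\hat\omega^A$ of $\omega\in\M$ is the minimizer of the Gauss functional $\|\mu\|^2-2\int U^\omega\,d\mu$ over $\E^+(A)$. The \emph{Gauss variational problem} asks for a minimizer under the additional constraint $\mu(\R^n)=1$. For $\omega$ compactly supported off $\overline A$, and for certain other $\omega$ (see Section~\ref{s-comp}), it is proved in \cite[Theorems~6.1, 6.7, Corollary~6.8]{Z} that the latter problem is solvable if and only if
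\begin{equation}\label{old1}
c_*(A)<\infty\quad\text{or}\quad\hat\omega^A(\R^n)\ge1.
\end{equation}
The measure $\hat\omega^A$ is rarely known explicitly, so \eqref{old1} is supplemented in \cite[Corollary~3.8]{Z} by the estimate
\begin{equation}\label{old2}
\hat\omega^A(\R^n)\le C\omega^+(\R^n),\qquad C=\begin{cases}1&\text{if }\alpha\le2,\\ 2^{n-\alpha}&\text{if }\alpha>2.\end{cases}
\end{equation}

The constant comes from the weak maximum principle, also known as Ugaheri's principle \cite{U}. Let $h_{n,\alpha}$ be the least number such that
\begin{equation}\label{ug}
\sup_{\R^n}U^\mu\le h_{n,\alpha}\sup_{S(\mu)}U^\mu\quad\text{for all nonzero }\mu\in\M^+.
\end{equation}
It is classical that $h_{n,\alpha}=1$ for $\alpha\le2$ (Frostman's maximum principle) and that $h_{n,\alpha}\le2^{n-\alpha}$ in general \cite[Theorems~1.10, 1.5]{L}. The value $2^{n-\alpha}$ is still the one used in the later paper \cite{Z3}, and we know of no earlier determination of $h_{n,\alpha}$ for any $\alpha>2$.

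We improve both \eqref{old1} and \eqref{old2}. The constant $h_{n,\alpha}$ is found for all $\alpha\ge4$, and to within a factor less than $2$ for $2<\alpha<4$ (Theorem~\ref{t-max}). This gives the same precision in \eqref{old2} and in the threshold for the attracting charge (Theorems~\ref{t-mass} and~\ref{t-thr}). Criterion \eqref{old1} is extended to arbitrary $\omega\in\M$, in a form that accounts for the behaviour of the field at infinity (Theorems~\ref{t-gen} and~\ref{t-crit}).

\subsection{A model case}\label{s-model}
Let $2<\alpha<n$, and put
\[a:=s/2>0,\qquad\beta:=\alpha/2-1>0,\qquad\text{so that}\quad n/2=a+\beta+1.\]
Let $\sigma$ be the uniform probability measure on the unit sphere. Its potential is given by the classical formula
\begin{equation}\label{sph}
U^\sigma(x)=\begin{cases}F(|x|^2)&\text{if }|x|\le1,\\ |x|^{-s}F(|x|^{-2})&\text{if }|x|\ge1,\end{cases}
\end{equation}
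where, by Euler's integral \cite[Theorem~2.2.1]{AAR},
\begin{equation}\label{F}
F(r):={}_2F_1(-\beta,a;n/2;r)=\frac1{B(a,\beta+1)}\int_0^1(1-rt)^\beta t^{a-1}(1-t)^\beta\,dt.
\end{equation}
Indeed, $U^\sigma$ is radial and real analytic for $|x|<1$. With $(a)_k$ the rising factorial, $\Delta^kU^\sigma(0)=4^k(a)_k(-\beta)_k$ and $\Delta^k|x|^{2k}=4^kk!(n/2)_k$, which identifies its Taylor series. The case $|x|=1$ follows by dominated convergence, as $s<n-1$, and the case $|x|>1$ by inversion.

By \eqref{F}, $F$ strictly decreases on $[0,1]$ from $F(0)=1$ to $F(1)=1/H_{n,\alpha}$, where
\begin{equation}\label{H}
H_{n,\alpha}:=\frac{\Gamma(\beta+1)\Gamma(a+2\beta+1)}{\Gamma(a+\beta+1)\Gamma(2\beta+1)}
=\frac{\Gamma(\frac\alpha2)\Gamma(\frac{n+\alpha}2-1)}{\Gamma(\frac n2)\Gamma(\alpha-1)}>1.
\end{equation}
Taking $\mu=\sigma$ in \eqref{ug} gives
\begin{equation}\label{low}
h_{n,\alpha}\ge H_{n,\alpha}.
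\end{equation}

Now let $A_0:=\{|x|\ge1\}$, and let $\varepsilon_0$ be the unit mass at the origin. By \eqref{sph}, $H_{n,\alpha}U^\sigma\ge U^{\varepsilon_0}$ on $A_0$, with equality on $S(\sigma)$. These two properties characterize the pseudo-balayage (\cite[Theorem~3.5]{Z}, or Theorem~\ref{t-ps} below), so that
\begin{equation}\label{model}
\hat\varepsilon_0^{A_0}=H_{n,\alpha}\,\sigma.
\end{equation}
This configuration appears in \cite[Example~4.3]{Z} as an instance of increase of mass. We shall see that for $\alpha\ge4$ no set and no measure produce a larger increase.

\section{On capacity and quasi semicontinuity}\label{s2}

This section collects standard material, valid for all $\alpha\in(0,n)$. Recall that $1/c_*(E)$ is the infimum of $\|\mu\|^2$ over the probability measures with compact support in $E$. Applying this to normalized restrictions of $\mu$ to compact sets gives
\begin{equation}\label{cap}
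\mu(E)\le\|\mu\|\,c_*(E)^{1/2}\quad\text{for $\mu\in\E^+$ and $\mu$-measurable $E$}.
\end{equation}
In particular, an inequality between Borel functions that holds n.e.\ on $A$ holds $\mu$-a.e.\ for every $\mu\in\E^+(A)$. We also use three known facts.
\begin{itemize}
\item[(a)] A compact set $K$ has finite capacity and carries a measure $\gamma_K\in\E^+(K)$ such that $\gamma_K(\R^n)=\|\gamma_K\|^2=c_*(K)$, $U^{\gamma_K}\ge1$ n.e.\ on $K$, and $U^{\gamma_K}\le1$ on $S(\gamma_K)$ \cite[Theorem~2.5]{F1}.
\item[(b)] For any set $E$ and Borel sets $B_j$, $c_*(E\cap\bigcup_jB_j)\le\sum_jc_*(E\cap B_j)$ \cite[pp.~157--158]{F1}.
\item[(c)] For $\mu\in\M^+$ and $\epsilon>0$, there is an open set $G$ with $c_*(G)<\epsilon$ such that the restriction of $U^\mu$ to $\R^n\setminus G$ is finite and continuous (Cartan's theorem, see \cite[Section~III.1]{L}).
\end{itemize}

\begin{lemma}\label{l-level}
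Let $\theta\in\M^+$ be bounded or of finite energy. If $U^\theta\ge\delta>0$ n.e.\ on $E$, then $c_*(E)<\infty$.
\end{lemma}

\begin{proof}
For compact $K\subset E$ we have $\delta c_*(K)\le\int U^\theta\,d\gamma_K$. The integral is at most $h_{n,\alpha}\theta(\R^n)$, and at most $\|\theta\|c_*(K)^{1/2}$.
\end{proof}

\begin{lemma}\label{l-tail}
If $c_*(E)<\infty$, then $c_*(E\cap\{|x|>R\})\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there is $M<\infty$ such that $E$ carries compactly supported probability measures of energy at most $M$ outside every ball. Choose such measures $\nu_k$ successively, so far apart that $\langle\nu_j,\nu_k\rangle\le2^{-k}$ for $j<k$. The energy of $(\nu_1+\dots+\nu_m)/m$ then tends to $0$, whence $c_*(E)=\infty$.
\end{proof}

\begin{definition}
A \emph{field} is a Borel function $f:\R^n\to(-\infty,\infty]$ that is quasi lower semicontinuous in the sense of \cite{F71}: for each $\epsilon>0$ there is an open set $G$ with $c_*(G)<\epsilon$ such that $f|_{\R^n\setminus G}$ is lower semicontinuous (l.s.c.).
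\end{definition}

When $\omega\in\M$ serves as an external charge, we set $U^\omega:=0$ on the Borel set $\{U^{|\omega|}=\infty\}$, which has capacity zero. By (b) and (c), $-U^\omega$ is then a field. If $f$ is a field, so are $f^+$ and $U^\theta+f+t$ for $\theta\in\M^+$ and $t\in\R$.

\begin{lemma}\label{l-lsc}
If $g\ge0$ is a field and $\mu_j\to\mu$ strongly in $\E^+$, then $\int g\,d\mu\le\liminf_j\int g\,d\mu_j$.
\end{lemma}

\begin{proof}
Given $M,\epsilon>0$, choose $G$ as in the definition. The function $g'$ equal to $M$ on $G$ and to $\min\{g,M\}$ elsewhere is nonnegative and l.s.c.\ on $\R^n$. By vague convergence and \eqref{cap},
\[\int\min\{g,M\}\,d\mu\le\liminf_j\int g'\,d\mu_j\le\liminf_j\int g\,d\mu_j+M\|\mu\|\sqrt\epsilon.\]
Let $\epsilon\to0$, and then $M\to\infty$.
\end{proof}

\section{The constant in the weak maximum principle}\label{s3}

In this section $2<\alpha<n$, and the notation is that of Section~\ref{s-model}. Put
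\begin{equation}\label{Theta}
\Theta_{n,\alpha}:=\begin{cases}1&\text{if }\alpha\ge4,\\[2pt] \bigl(2-\frac4{n-\alpha+4}\bigr)^{2-\alpha/2}&\text{if }2<\alpha<4.\end{cases}
\end{equation}
The indices of $H_{n,\alpha}$ and $\Theta_{n,\alpha}$ are dropped in proofs.

\begin{theorem}\label{t-max}
We have
\begin{equation}\label{main}
H_{n,\alpha}\le h_{n,\alpha}\le\Theta_{n,\alpha}H_{n,\alpha}.
\end{equation}
In particular,
\[h_{n,\alpha}=H_{n,\alpha}\quad\text{whenever }4\le\alpha<n.\]
In this range, a nonzero $\mu\in\M^+$ satisfies $U^\mu(z)=H_{n,\alpha}\sup_{S(\mu)}U^\mu<\infty$ if and only if it is uniformly distributed over a sphere centred at $z$.
\end{theorem}

\begin{remark}\label{r-size}
For example, $h_{n,4}=n/4$ and $h_{n,6}=n(n+2)/48$. For fixed $\alpha$,
\[H_{n,\alpha}\sim\frac{\Gamma(\alpha/2)}{\Gamma(\alpha-1)}\Bigl(\frac n2\Bigr)^{\alpha/2-1}\quad\text{as }n\to\infty.\]
The upper bound in \eqref{main} is smaller than $2^{n-\alpha}$ for all $2<\alpha<n$. Indeed, $\int|e-\eta|^2\,d\sigma(\eta)=2$ for $|e|=1$, so Jensen's inequality gives $H\le2^a$, while $\Theta\le1+a/2<2^a$.
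\end{remark}

To estimate $U^\mu(z)$, we integrate $U^\mu$ against $|x-z|^{-s-2}\,d\mu(x)$ and symmetrize. The kernel $|x-y|^{-s}$ is then written as the product of its spherical mean and a normalized kernel. The mean is handled by an inequality in one variable (Lemma~\ref{l-rad}), and the normalized kernel by positive definiteness (Lemma~\ref{l-pd}). Bounding an energy by means of a positive definite minorant is the idea of the linear programming method on spheres \cite{Sch,Y}, see also \cite[Chapter~5]{BHS}. Testing with a power weight centred at the point of interest is familiar from Maz'ya's work on weighted positivity \cite{Ma}.

\subsection{An inequality for the spherical mean}

\begin{lemma}\label{l-rad}
For $0\le r\le1$,
\[\Theta_{n,\alpha}H_{n,\alpha}\,(1+r^{a+1})F(r)\ge1+r,\]
and the inequality is strict for $r<1$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. Put
\[Q(r):=\frac{1+r}{1+r^{a+1}},\qquad L(r):=1+\frac a2(1-r).\]
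The function
\[\psi(r):=2(1+r^{a+1})(L(r)-Q(r))=a-(a+2)r+(a+2)r^{a+1}-ar^{a+2}\]
satisfies $\psi(1)=\psi'(1)=0$ and $\psi''(r)=a(a+1)(a+2)r^{a-1}(1-r)>0$ on $(0,1)$. Hence
\begin{equation}\label{QL}
Q<L\quad\text{on }[0,1).
\end{equation}

Suppose $\alpha\ge4$, that is, $\beta\ge1$. By \eqref{F}, $F$ is convex and
\[\frac{F'(1)}{F(1)}=-\beta\,\frac{B(a+1,2\beta)}{B(a,2\beta+1)}=-\frac a2.\]
Thus $L$ is the tangent to $HF$ at $r=1$, and $HF\ge L>Q$ on $[0,1)$.

Suppose now $0<\beta<1$. By \eqref{F} and the reverse Minkowski inequality in $L^\beta$, the function $(HF)^{1/\beta}$ is concave on $[0,1]$. It equals $1=L(1)$ at $r=1$, and $H^{1/\beta}$ at $r=0$. With $\Psi:=\Gamma'/\Gamma$, formula \eqref{H} gives
\[\frac{\log H}\beta=\int_0^1\bigl[\Psi(a+1+\beta(1+t))-\Psi(1+\beta(1+t))\bigr]\,dt.\]
Since $\Psi$ is concave, the right side decreases in $\beta$ when $a$ is fixed. Its value at $\beta=1$ is $\log(1+a/2)$. Therefore $H^{1/\beta}\ge L(0)$, and concavity yields $HF\ge L^\beta$ on $[0,1]$. Moreover,
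\[Q(r)\le\min\{1+r,L(r)\}\le1+\frac a{a+2}=2-\frac4{s+4},\]
so $Q^{1-\beta}\le\Theta$. By \eqref{QL}, $Q=Q^{1-\beta}Q^\beta<\Theta L^\beta\le\Theta HF$ on $[0,1)$.
\end{proof}

\subsection{Positive definiteness of the normalized kernel}
Let $P_k$ be the Gegenbauer polynomial of degree $k$ and index $n/2-1$, normalized by $P_k(1)=1$. Then $|P_k|\le1$ on $[-1,1]$. If $Y_{k,1},\dots,Y_{k,d_k}$ is a real $L^2(\sigma)$-orthonormal basis of the spherical harmonics of degree $k$, the addition theorem \cite[Chapter~9]{AAR} states that
\begin{equation}\label{add}
d_kP_k(e\cdot\eta)=\sum_iY_{k,i}(e)Y_{k,i}(\eta),\qquad|e|=|\eta|=1.
\end{equation}
Fix a unit vector $e$ and define
\[\phi_k(q):=\int(1-q\,e\cdot\eta)^{-a}P_k(e\cdot\eta)\,d\sigma(\eta).\]
These functions are holomorphic in the disc $|q|<1$. For $0\le q<1$ the function $u\mapsto(1-qu)^{-a}$ is analytic near $[-1,1]$, and so equals the sum of its Gegenbauer series:
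\begin{equation}\label{geg}
(1-qu)^{-a}=\sum_{k\ge0}d_k\phi_k(q)P_k(u),\qquad-1\le u\le1.
\end{equation}

\begin{lemma}\label{l-coef}
For each $k\ge1$ there are numbers $c_{k,m}\ge0$ such that
\[d_k\frac{\phi_k(q)}{\phi_0(q)}=\sum_{m\ge k}c_{k,m}q^m\quad\text{for }0\le q<1.\]
\end{lemma}

\begin{proof}
By Rodrigues' formula and $k$ integrations by parts, $\int(e\cdot\eta)^mP_k(e\cdot\eta)\,d\sigma(\eta)$ equals $m!/(2^mj!(n/2)_{k+j})$ if $m=k+2j$ with an integer $j\ge0$, and vanishes otherwise. The binomial series therefore gives
\begin{equation}\label{ser}
\phi_k(q)=\sum_{j\ge0}\frac{(a)_{k+2j}}{j!\,(n/2)_{k+j}}\Bigl(\frac q2\Bigr)^{k+2j}.
\end{equation}
It follows that, for $k\ge1$,
\begin{equation}\label{rec}
(2k+n-2)\phi_k=q\bigl[(k+a-1)\phi_{k-1}+(k+n-1-a)\phi_{k+1}\bigr].
\end{equation}
Indeed, compare the coefficients of $(q/2)^{k+2j}$ and cancel the common factor $2(a)_{k+2j-1}/(j!(n/2)_{k+j})$. What remains is the identity
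\[(k+\tfrac n2-1)(a+k+2j-1)=(k+a-1)(k+j+\tfrac n2-1)+j(k+n-1-a).\]

By \eqref{ser}, $\phi_k$ vanishes at $0$ to order exactly $k$. Hence $\rho_k:=\phi_k/\phi_{k-1}$ is holomorphic near $0$, and $\rho_k(0)=0$. As in Gauss's continued fraction for hypergeometric functions \cite[Section~2.5]{AAR}, we rewrite \eqref{rec} as
\[(2k+n-2)\rho_k=q\bigl[(k+a-1)+(k+n-1-a)\rho_k\rho_{k+1}\bigr].\]
The three numerical factors are positive, and the coefficient of $q^m$ on the right involves only coefficients of $\rho_k$ and $\rho_{k+1}$ of order less than $m$. Induction on $m$, simultaneously for all $k\ge1$, shows that each $\rho_k$ has nonnegative Taylor coefficients. The same is then true of $\phi_k/\phi_0=\rho_1\cdots\rho_k$.

Suppose the Taylor series of $\phi_k/\phi_0$ had radius of convergence $q_0<1$. By Pringsheim's theorem \cite[Section~7.21]{T}, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. But $\phi_k/\phi_0$ is meromorphic in the unit disc, and it is holomorphic at $q_0$ because $\phi_0(q_0)\ge1$. So the radius is at least $1$.
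\end{proof}

For nonzero $x,y\in\R^n$ write
\[u:=\frac{x\cdot y}{|x||y|},\quad q:=\frac{2|x||y|}{|x|^2+|y|^2},\quad R:=\max\{|x|,|y|\},\quad r:=\frac{\min\{|x|^2,|y|^2\}}{R^2}.\]
Then $|x-y|^{-s}=(|x|^2+|y|^2)^{-a}(1-qu)^{-a}$. Averaging over the direction of $y$ and using \eqref{sph}, we get $\phi_0(q)=(1+r)^aF(r)$, where $q=2\sqrt r/(1+r)$. This holds for $q=1$ as well, so $\phi_0$ is positive and continuous on $[0,1]$. We thus have the factorization
\begin{equation}\label{fact}
|x-y|^{-s}=R^{-s}F(r)\,N(x,y),\qquad N(x,y):=\frac{(1-qu)^{-a}}{\phi_0(q)}\in(0,\infty].
\end{equation}

\begin{lemma}\label{l-pd}
If $\nu$ is a positive measure on $\R^n\setminus\{0\}$ with $\int(1+|x|^2)\,d\nu<\infty$, then
\[\iint(|x|^2+|y|^2)N(x,y)\,d\nu(x)\,d\nu(y)\ge\iint(|x|^2+|y|^2)\,d\nu(x)\,d\nu(y).\]
\end{lemma}

\begin{proof}
For $0<\tau<1$ put $N_\tau:=(1-\tau qu)^{-a}/\phi_0(\tau q)$. By \eqref{geg}, Lemma~\ref{l-coef}, and the relation $(|x|^2+|y|^2)q=2|x||y|$,
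\begin{equation}\label{exp}
(|x|^2+|y|^2)(N_\tau-1)=2\sum_{k\ge1}\sum_{m\ge k}c_{k,m}\tau^m\,|x||y|\,q^{m-1}P_k(u).
\end{equation}
Formula \eqref{geg} at $u=1$ shows that $\sum c_{k,m}\tau^m=(1-\tau)^{-a}/\phi_0(\tau)-1<\infty$. Since $|q^{m-1}P_k(u)|\le1$, we may integrate \eqref{exp} term by term with respect to $\nu\otimes\nu$.

Each term has a nonnegative integral. For $m=1$ this is immediate from \eqref{add}. For $m\ge2$ use
\[q^{m-1}=\frac{(2|x||y|)^{m-1}}{(m-2)!}\int_0^\infty t^{m-2}e^{-t|x|^2}e^{-t|y|^2}\,dt.\]
By \eqref{add} and Fubini's theorem, the integral of $|x||y|q^{m-1}P_k(u)$ is then a positive multiple of
\[\sum_i\int_0^\infty t^{m-2}\Bigl(\int|x|^me^{-t|x|^2}Y_{k,i}(x/|x|)\,d\nu(x)\Bigr)^2dt\ge0.\]
This proves the lemma with $N_\tau$ in place of $N$.

Finally, $1-\tau qu\ge\tau(1-qu)$, and hence
\[N_\tau\le\tau^{-a}\max_{0\le p\le1}\frac{\phi_0(p)}{\phi_0(\tau p)}\cdot N.\]
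The factor in front of $N$ tends to $1$ as $\tau\uparrow1$, because $\phi_0$ is positive and uniformly continuous on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-max}}
The lower bound is \eqref{low}. For the upper bound, let $\mu\in\M^+$ be nonzero with $M:=\sup_{S(\mu)}U^\mu<\infty$. It suffices to estimate $U^\mu(z)$ for $z\notin S(\mu)$, and we may take $z=0$. Define
\[d\nu(x):=|x|^{-s-2}\,d\mu(x).\]
Then $0<\nu(\R^n)<\infty$ and $\int|x|^2\,d\nu=U^\mu(0)<\infty$. By \eqref{fact} and Lemma~\ref{l-rad},
\begin{equation}\label{point}
\frac{|x|^{s+2}+|y|^{s+2}}{|x-y|^s}=R^2(1+r^{a+1})F(r)N(x,y)\ge\frac{|x|^2+|y|^2}{\Theta H}\,N(x,y),
\end{equation}
with strict inequality if $|x|\ne|y|$. Integrating and applying Lemma~\ref{l-pd}, we obtain
\begin{equation}\label{chain}
\begin{split}
2M\nu(\R^n)&\ge2\int U^\mu\,d\nu=\iint\frac{|x|^{s+2}+|y|^{s+2}}{|x-y|^s}\,d\nu(x)\,d\nu(y)\\
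&\ge\frac1{\Theta H}\iint(|x|^2+|y|^2)N(x,y)\,d\nu(x)\,d\nu(y)\\
&\ge\frac2{\Theta H}\,U^\mu(0)\,\nu(\R^n).
\end{split}
\end{equation}
Thus $U^\mu(0)\le\Theta HM$, which proves \eqref{main}.

Let $\alpha\ge4$ and $U^\mu(z)=HM$. Since $H>1$, we have $z\notin S(\mu)$; again take $z=0$. All members of \eqref{chain} are finite and equal, so equality holds in \eqref{point} almost everywhere with respect to $\nu\otimes\nu$. Hence $\mu$ is carried by a single sphere centred at $0$. After a dilation and a normalization, $\mu$ is a probability measure on the unit sphere. Then $U^\mu(0)=1$ and $\|\mu\|^2\le M=1/H$. As $U^\sigma=1/H$ on the unit sphere, $\|\mu-\sigma\|^2=\|\mu\|^2-1/H\le0$, and so $\mu=\sigma$. The converse follows from \eqref{sph}.\qed

\subsection{On the range $2<\alpha<4$}
We do not know whether $h_{n,\alpha}=H_{n,\alpha}$ in this range. By \eqref{main}, the ratio of the two numbers is less than $2$ and tends to $1$ as $\alpha\uparrow4$. The next result shows that the ratio also tends to $1$ at the other end.

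\begin{theorem}\label{t-two}
For fixed $n\ge3$, $h_{n,\alpha}\to1$ as $\alpha\downarrow2$.
\end{theorem}

\begin{proof}
We indicate the order of a potential by a subscript. If the claim fails, there are $b>1$, $\alpha_j\downarrow2$, and positive measures $\mu_j$ with $U_{\alpha_j}^{\mu_j}\le1$ on $S(\mu_j)$ and $U_{\alpha_j}^{\mu_j}(0)=b$. After rescaling and rotating, we may assume that a fixed unit vector $e$ is a point of $S(\mu_j)$ nearest to $0$.

The measures $\pi_j:=|y|^{\alpha_j-n}\mu_j$ have mass $b$ on the compact space $X:=\{|y|\ge1\}\cup\{\infty\}$. Along a subsequence they converge weakly to a measure $\pi$ of mass $b$. Put $p:=\pi(\{\infty\})$ and $\mu:=|y|^{n-2}\pi|_{\R^n}$. The function $(|y|/|x-y|)^{n-\alpha}$, taken to be $1$ at $y=\infty$, is l.s.c.\ in $(\alpha,x,y)\in[2,n)\times\R^n\times X$. Consequently,
\[p+U_2^\mu(x)\le\liminf_jU_{\alpha_j}^{\mu_j}(x_j)\quad\text{whenever }x_j\to x.\]
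Each point of $S(\mu)\cup\{e\}$ is a limit of points $x_j\in S(\mu_j)$. Hence $p\le1$, and $U_2^\mu\le1-p$ on $S(\mu)$. Frostman's maximum principle now gives $b=p+U_2^\mu(0)\le1$, a contradiction.
\end{proof}

\section{The inner pseudo-balayage of an arbitrary measure}\label{s4}

From now on $0<\alpha<n$. Given a field $f$, let $\E_f^+(A)$ be the convex cone of all $\mu\in\E^+(A)$ with $f\in L^1(\mu)$, and put
\[I_f(\mu):=\|\mu\|^2+2\int f\,d\mu,\qquad\hat w_f(A):=\inf_{\mu\in\E_f^+(A)}I_f(\mu)\le0.\]
A measure attaining this infimum is denoted by $\zeta_{A,f}$. For $f=-U^\omega$ it is the inner pseudo-balayage $\hat\omega^A$ of \cite[Definition~3.1]{Z}.

\subsection{On the existence of the inner pseudo-balayage}
Sufficient conditions for existence are given in \cite[Theorem~4.10]{F2}, \cite[Theorem~3.5]{Z}, and \cite[Theorem~2.1]{Z3}. The following necessary and sufficient condition is in the spirit of Fuglede's theory \cite{F2}.

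\begin{theorem}\label{t-ps}
For any field $f$, the following are equivalent:
\begin{itemize}
\item[(i)] $\zeta_{A,f}$ exists;
\item[(ii)] $\hat w_f(A)>-\infty$;
\item[(iii)] $U^\theta+f\ge0$ n.e.\ on $A$ for some $\theta\in\E^+$.
\end{itemize}
If they hold, then $\zeta_{A,f}$ is unique, and it is the only $\zeta\in\E^+(A)$ such that
\begin{equation}\label{char}
U^\zeta+f\ge0\ \text{ n.e.\ on }A,\qquad U^\zeta+f=0\ \text{ $\zeta$-a.e.}
\end{equation}
\end{theorem}

\begin{proof}
For $\theta\in\E^+$ and $\mu\in\E_f^+(A)$,
\[I_f(\mu)=\|\mu-\theta\|^2-\|\theta\|^2+2\int(U^\theta+f)\,d\mu.\]
So (iii) implies (ii). If $\zeta\in\E^+(A)$ satisfies \eqref{char}, then $f\in L^1(\zeta)$, and the same identity with $\theta=\zeta$ shows that $\zeta$ is the unique minimizer. Since (i) implies (ii), it remains to construct such a $\zeta$ under assumption (ii).

Take $\mu_j\in\E_f^+(A)$ with $I_f(\mu_j)\to\hat w:=\hat w_f(A)$. By convexity and the parallelogram law,
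\begin{equation}\label{par}
\|\mu_j-\mu_k\|^2\le2I_f(\mu_j)+2I_f(\mu_k)-4\hat w.
\end{equation}
By $(\mathcal P)$, the sequence $(\mu_j)$ converges strongly to some $\zeta\in\E^+(A)$, and so $\int f\,d\mu_j$ has a finite limit $p$. For $\nu\in\E_f^+(A)$ and $t>0$,
\[\hat w\le\lim_jI_f(\mu_j+t\nu)=\hat w+2t\int(U^\zeta+f)\,d\nu+t^2\|\nu\|^2.\]
Hence $\int(U^\zeta+f)\,d\nu\ge0$. If $A\cap\{U^\zeta+f<0\}$ had positive inner capacity, it would carry a nonzero compactly supported measure of finite energy. The restriction of that measure to $\{|f|\le M\}$, with $M$ large, would contradict the last inequality. This proves the first relation in \eqref{char}.

Next, $\hat w\le\lim_jI_f(t\mu_j)=t^2\|\zeta\|^2+2tp$ for all $t>0$, with equality at $t=1$. Therefore $\|\zeta\|^2+p=0$, that is, $\int(U^\zeta+f)\,d\mu_j\to0$. Lemma~\ref{l-lsc} with $g=(U^\zeta+f)^+$ now gives the second relation in \eqref{char}.
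\end{proof}

\subsection{On the total mass of the inner pseudo-balayage}
The next lemma adapts the argument of \cite[proof of Theorem~3.5, Step~3]{Z} so that no semicontinuity is needed.

\begin{lemma}\label{l-mass}
If $\zeta\in\E^+$, $\theta\in\M^+$, and $U^\zeta\le U^\theta$ $\zeta$-a.e., then $\zeta(\R^n)\le h_{n,\alpha}\theta(\R^n)$.
\end{lemma}

\begin{proof}
For a compact subset $K$ of the Borel set $\{U^\zeta\le U^\theta\}$,
\[\zeta(K)\le\int U^{\gamma_K}\,d\zeta=\int U^\zeta\,d\gamma_K\le\int U^\theta\,d\gamma_K=\int U^{\gamma_K}\,d\theta\le h_{n,\alpha}\theta(\R^n).\]
Take the supremum over $K$.
\end{proof}

Define
\begin{equation}\label{C}
C^*_{n,\alpha}:=\begin{cases}1&\text{if }\alpha\le2,\\ \Theta_{n,\alpha}H_{n,\alpha}&\text{if }2<\alpha<4,\\ H_{n,\alpha}&\text{if }\alpha\ge4.\end{cases}
\end{equation}
By Frostman's maximum principle and Theorem~\ref{t-max}, $h_{n,\alpha}\le C^*_{n,\alpha}$.

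\begin{theorem}\label{t-mass}
If $\omega\in\M$ and $\hat\omega^A$ exists, then
\[\hat\omega^A(\R^n)\le C^*_{n,\alpha}\,\omega^+(\R^n).\]
For $\alpha>2$ the inequality fails in general with any constant smaller than $H_{n,\alpha}$. In particular, it is sharp for $\alpha\ge4$.
\end{theorem}

\begin{proof}
By \eqref{char}, Lemma~\ref{l-mass} applies to $\zeta=\hat\omega^A$ and $\theta=\omega^+$. The second assertion follows from \eqref{model}.
\end{proof}

\section{The inner Gauss variational problem}\label{s5}

Let $f$ be a field with $c_*(A\cap\{f<\infty\})>0$; this is automatic if $f=-U^\omega$. The class $\breve\E_f^+(A)$ of probability measures in $\E_f^+(A)$ is then nonempty, so that
\[w_f(A):=\inf_{\mu\in\breve\E_f^+(A)}I_f(\mu)<\infty.\]

\begin{problem}\label{pr}
Is the infimum $w_f(A)$ attained at some $\lambda_{A,f}\in\breve\E_f^+(A)$?
\end{problem}

The condition $w_f(A)>-\infty$ is obviously necessary, and the parallelogram law shows that there is at most one solution. Its \emph{equilibrium constant} is
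\[c_{A,f}:=\int(U^{\lambda_{A,f}}+f)\,d\lambda_{A,f}.\]
The results of this section are proved in Sections~\ref{s6} and~\ref{s7}.

\subsection{On the solvability of Problem~\ref{pr}}
The behaviour of $f$ at infinity enters through the number
\begin{equation}\label{ell}
\ell:=\sup\bigl\{t\in\R:\ c_*(A\cap\{f<t\})<\infty\bigr\}\in[-\infty,\infty].
\end{equation}
It may be regarded as the lower limit of $f$ at infinity along $A$, with sets of finite capacity ignored.

\begin{theorem}\label{t-gen}
Let $w_f(A)>-\infty$. Then $\ell>-\infty$, and Problem~\ref{pr} has no solution if and only if
\begin{equation}\label{bad}
\ell<\infty,\qquad\zeta_{A,f-\ell}\text{ exists},\qquad\text{and}\qquad\zeta_{A,f-\ell}(\R^n)<1.
\end{equation}
If the solution exists, then $c_{A,f}\le\ell$ and $\lambda_{A,f}=\zeta_{A,f-c_{A,f}}$.
\end{theorem}

Theorem~\ref{t-gen} applies to $f=-U^\omega$ for every $\omega\in\M$. It takes the form \eqref{old1} under the following assumption:
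\begin{itemize}
\item[$(\mathcal H)$] \emph{$c_*(A\cap\{|U^\omega|>\delta\})<\infty$ for every $\delta>0$.}
\end{itemize}
By Lemma~\ref{l-level}, $(\mathcal H)$ holds for every bounded $\omega$ and every $\omega\in\E$. It also holds if $c_*(A)<\infty$, or if $U^\omega\to0$ at infinity along $A$. By fact (b) of Section~\ref{s2}, the measures satisfying $(\mathcal H)$ form a linear space.

Put $m_A(\omega):=\hat\omega^A(\R^n)$ if $\hat\omega^A$ exists, and $m_A(\omega):=\infty$ otherwise.

\begin{theorem}\label{t-crit}
Let $f=-U^\omega$, where $\omega\in\M$ satisfies $(\mathcal H)$. Then $\lambda_{A,f}$ exists if and only if $w_f(A)>-\infty$ and
\[c_*(A)<\infty\quad\text{or}\quad m_A(\omega)\ge1.\]
\end{theorem}

\begin{theorem}\label{t-thr}
Let $c_*(A)=\infty$ and $f=-U^\omega$, where $\omega\in\M$ satisfies $(\mathcal H)$. Then Problem~\ref{pr} has no solution if
\[\omega^+(\R^n)<1/C^*_{n,\alpha}.\]
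On the other hand, for every $\alpha>2$ it is solvable when $A=\{|x|\ge1\}$ and $\omega=t\varepsilon_0$ with $t\ge1/H_{n,\alpha}$. Thus $1/H_{n,\alpha}$ is the exact threshold for $4\le\alpha<n$.
\end{theorem}

\begin{example}\label{ex}
Assumption $(\mathcal H)$ cannot be omitted from Theorem~\ref{t-crit}. Let $\alpha\le2$, and let $A$ be the union of the closed unit balls centred at $4^je$, where $j\ge1$ and $|e|=1$. Then $c_*(A)=\infty$ by Lemma~\ref{l-tail}. Since $A$ is thin at infinity, there is $\omega\in\M^+$ with $U^\omega=1$ n.e.\ on $A$, namely its equilibrium measure in the extended sense \cite[Section~5]{Z0}. For $f=-U^\omega$ we have $I_f(\mu)=\|\mu\|^2-2\mu(\R^n)$. Hence $\hat w_f(A)=-\infty$ and $m_A(\omega)=\infty$, and yet $w_f(A)=-2$ is not attained. Here $\ell=-1$ and $\zeta_{A,f-\ell}=0$, in agreement with Theorem~\ref{t-gen}.
\end{example}

\subsection{On the support of $\lambda_{A,f}$}

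\begin{corollary}\label{c-supp}
In the setting of Theorem~\ref{t-crit}, let $w_f(A)>-\infty$, $c_*(A)=\infty$, and $m_A(\omega)>1$. Then $c_{A,f}<0$, and $\lambda_{A,f}$ is concentrated on $A\cap\{U^\omega\ge|c_{A,f}|\}$. In particular, $S(\lambda_{A,f})$ is compact if $U^\omega\to0$ at infinity along $A$.
\end{corollary}

\subsection{Remark}\label{s-comp}
In \cite[Theorem~6.7]{Z}, criterion \eqref{old1} is proved for sets of infinite capacity in two cases. The first is $\omega\in\E$. In the second, $\omega^+$ is bounded, $U^{|\omega|}$ is bounded on $A$, $U^\omega$ is continuous on $\overline A$, and $U^{\omega^\pm}\to0$ at infinity along $\overline A$. Later, Zorii \cite{Z2} proved \eqref{old1} for $\alpha\le2$ and positive $\omega$ whose inner balayage onto $A$ has finite energy. In all these cases $(\mathcal H)$ holds and $w_f(A)>-\infty$, so they are covered by Theorem~\ref{t-crit}.

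The theory in \cite{Z3} allows general kernels on locally compact spaces, which we do not consider. Unless $\omega\in\E$, however, it requires $\omega^+$ to be bounded, $U^{|\omega|}$ to be bounded on $A$, and $U^{\omega^+}$ to be continuous on the compact subsets of $A$. Theorems~\ref{t-gen}--\ref{t-crit} need none of these assumptions.

For $\alpha>2$, Theorem~\ref{t-thr} strictly enlarges the range $\omega^+(\R^n)<2^{\alpha-n}$ of unsolvability found in \cite[Corollaries~6.6, 6.8]{Z}; see Remark~\ref{r-size}. For instance, when $\alpha=4$ the threshold $2^{4-n}$ becomes $4/n$, which is optimal. The theorem also complements the nonexistence result of Dragnev, Orive, Saff, and Wielonsky \cite[Corollary~2.6]{DOSW} for a point charge, which is confined to $\alpha\le2$. Finally, Corollary~\ref{c-supp} removes from \cite[Theorem~6.10]{Z} the assumption that $A$ is not thin at infinity. For $\alpha\le2$ and positive $\omega$ this was done in \cite{Z2}.

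\section{Proof of Theorem~\ref{t-gen}}\label{s6}

We follow \cite[Section~8]{Z} in working with the strong limit of a minimizing sequence, in using finite capacity to prevent loss of mass, and in sending surplus mass to infinity. The approximation by compact sets in \cite[Section~9]{Z}, which is where continuity of the field was used, is replaced by Lemma~\ref{l-lsc}.

\subsection{The extremal measure}
Write $w:=w_f(A)\in\R$, and take $\mu_j\in\breve\E_f^+(A)$ with $I_f(\mu_j)\to w$. As in \eqref{par}, the sequence converges strongly, and hence vaguely, to some $\xi\in\E^+(A)$, and $\xi(\R^n)\le1$. Put
\[c:=\lim_j\Bigl(\|\mu_j\|^2+\int f\,d\mu_j\Bigr)=\frac{w+\|\xi\|^2}2,\qquad g:=U^\xi+f-c.\]
By strong convergence,
\begin{equation}\label{g0}
\lim_j\int g\,d\mu_j=0.
\end{equation}

\begin{lemma}\label{l-ext}
We have $\xi=\zeta_{A,f-c}$ and $c\le\ell$. If $c<\ell$, then $\xi(\R^n)=1$. If $\xi(\R^n)=1$, then $\xi$ solves Problem~\ref{pr}.
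\end{lemma}

\begin{proof}
For $\nu\in\breve\E_f^+(A)$ and $0<t<1$,
\[w\le\lim_jI_f\bigl((1-t)\mu_j+t\nu\bigr)=w+2t\int g\,d\nu+t^2\|\nu-\xi\|^2.\]
Thus $\int g\,d\nu\ge0$. As in the proof of Theorem~\ref{t-ps}, it follows that $g\ge0$ n.e.\ on $A$. By \eqref{g0} and Lemma~\ref{l-lsc} applied to $g^+$, we have $g=0$ $\xi$-a.e. Hence $\xi=\zeta_{A,f-c}$, by \eqref{char}.

If $t<c$, then $U^\xi\ge c-t$ n.e.\ on $A\cap\{f<t\}$. By Lemma~\ref{l-level} this set has finite inner capacity. Therefore $c\le\ell$.

Suppose $c<t<\ell$. The set $E:=A\cap\{f<t\}$ has finite inner capacity. On $A\setminus E$ we have $g\ge t-c$, so $\mu_j(A\setminus E)\to0$ by \eqref{g0}. Vague convergence and \eqref{cap} give
\[\xi(\{|x|\le R\})\ge\limsup_j\mu_j(\{|x|\le R\})\ge1-\|\xi\|\,c_*(E\cap\{|x|>R\})^{1/2}.\]
Letting $R\to\infty$ and using Lemma~\ref{l-tail}, we get $\xi(\R^n)=1$.

Finally, let $\xi(\R^n)=1$. Since $f=c-U^\xi$ $\xi$-a.e., we have $\xi\in\breve\E_f^+(A)$ and $I_f(\xi)=2c-\|\xi\|^2=w$.
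\end{proof}

\subsection{Completion of the proof}
By Lemma~\ref{l-ext}, $\ell\ge c>-\infty$. If $\lambda_{A,f}$ exists, we may take $\mu_j=\lambda_{A,f}$ for all $j$. Then $\xi=\lambda_{A,f}$ and $c=c_{A,f}$, which proves the last assertion of the theorem. If $\lambda_{A,f}$ does not exist, the lemma forces $\xi(\R^n)<1$ and $c=\ell$, and so \eqref{bad} holds.

Conversely, assume \eqref{bad}. Write $\zeta:=\zeta_{A,f-\ell}$ and $m:=\zeta(\R^n)<1$. By \eqref{ell}, for each $k\ge1$ the set $A\cap\{f<\ell+1/k\}$ has infinite inner capacity. It therefore carries a compactly supported probability measure $\nu_k$ with $\|\nu_k\|\le1/k$. By \eqref{char}, $-U^\zeta\le f-\ell<1/k$ $\nu_k$-a.e., so $f\in L^1(\nu_k)$. Thus $\zeta+(1-m)\nu_k\in\breve\E_f^+(A)$, and
\[I_{f-\ell}\bigl(\zeta+(1-m)\nu_k\bigr)\le I_{f-\ell}(\zeta)+\frac{2\|\zeta\|+2}k+\frac1{k^2}.\]
On probability measures $I_{f-\ell}=I_f-2\ell$. Letting $k\to\infty$ gives $w-2\ell\le I_{f-\ell}(\zeta)$. A solution of Problem~\ref{pr} would therefore minimize $I_{f-\ell}$ over $\E^+_{f-\ell}(A)$, and so coincide with $\zeta$ by Theorem~\ref{t-ps}. This is impossible, as $m<1$.\qed

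\section{Proofs of Theorems~\ref{t-crit}, \ref{t-thr} and Corollary~\ref{c-supp}}\label{s7}

\subsection{Proof of Theorem~\ref{t-crit}}
We may assume $w_f(A)>-\infty$. If $c_*(A)<\infty$, then $\ell=\infty$, and the solution exists by Theorem~\ref{t-gen}.

Let $c_*(A)=\infty$, and fix $t>0$. By $(\mathcal H)$, both $A\cap\{f<-t\}$ and $A\cap\{f\ge t\}$ have finite inner capacity. By fact (b) of Section~\ref{s2}, $A\cap\{f<t\}$ then has infinite inner capacity. Hence
\begin{equation}\label{l0}
\ell=0,
\end{equation}
and \eqref{bad} says exactly that $m_A(\omega)<1$.\qed

\subsection{Proof of Theorem~\ref{t-thr}}
Suppose that $\lambda:=\lambda_{A,f}$ exists. By Theorem~\ref{t-gen}, \eqref{char}, and \eqref{l0},
\begin{equation}\label{eq}
U^\lambda=U^\omega+c_{A,f}\quad\text{$\lambda$-a.e.},\qquad c_{A,f}\le0.
\end{equation}
Thus $U^\lambda\le U^{\omega^+}$ $\lambda$-a.e., and Lemma~\ref{l-mass} gives
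\[1\le h_{n,\alpha}\,\omega^+(\R^n)\le C^*_{n,\alpha}\,\omega^+(\R^n).\]
This proves the first assertion.

For $A=\{|x|\ge1\}$ and $\omega=t\varepsilon_0$, the field is bounded on $A$, so $w_f(A)>-\infty$. By \eqref{model} and the homogeneity of \eqref{char}, $m_A(\omega)=tH_{n,\alpha}$. The second assertion now follows from Theorem~\ref{t-crit}.\qed

\subsection{Proof of Corollary~\ref{c-supp}}
The solution exists by Theorem~\ref{t-crit} and satisfies \eqref{eq}. If $c_{A,f}=0$, then $\lambda_{A,f}=\hat\omega^A$ by Theorem~\ref{t-gen}, which contradicts $m_A(\omega)>1$. So $c_{A,f}<0$, and \eqref{eq} gives $U^\omega\ge|c_{A,f}|$ $\lambda_{A,f}$-a.e. If $U^\omega\to0$ at infinity along $A$, the set $A\cap\{U^\omega\ge|c_{A,f}|\}$ is bounded.\qed

\begin{thebibliography}{99}

\bibitem{AAR} Andrews, G.E., Askey, R., Roy, R.: Special Functions. Cambridge University Press, Cambridge (1999)

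\bibitem{BHS} Borodachov, S.V., Hardin, D.P., Saff, E.B.: Discrete Energy on Rectifiable Sets. Springer, New York (2019)

\bibitem{D} Deny, J.: Les potentiels d'\'energie finie. Acta Math. {\bf 82}, 107--183 (1950)

\bibitem{DOSW} Dragnev, P.D., Orive, R., Saff, E.B., Wielonsky, F.: Riesz energy problems with external fields and related theory. Constr. Approx., doi:10.1007/s00365-022-09588-z; arXiv:2104.03733

\bibitem{F1} Fuglede, B.: On the theory of potentials in locally compact spaces. Acta Math. {\bf 103}, 139--215 (1960)

\bibitem{F71} Fuglede, B.: The quasi topology associated with a countably subadditive set function. Ann. Inst. Fourier {\bf 21}, 123--169 (1971)

\bibitem{F2} Fuglede, B.: Symmetric function kernels and sweeping of measures. Anal. Math. {\bf 42}, 225--259 (2016)

\bibitem{L} Landkof, N.S.: Foundations of Modern Potential Theory. Springer, Berlin (1972)

\bibitem{Ma} Maz'ya, V.: The Wiener test for higher order elliptic equations. Duke Math. J. {\bf 115}, 479--512 (2002)

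\bibitem{Sch} Schoenberg, I.J.: Positive definite functions on spheres. Duke Math. J. {\bf 9}, 96--108 (1942)

\bibitem{T} Titchmarsh, E.C.: The Theory of Functions, 2nd edn. Oxford University Press, Oxford (1939)

\bibitem{U} Ugaheri, T.: On the general potential and capacity. Japan. J. Math. {\bf 20}, 37--43 (1950)

\bibitem{Y} Yudin, V.A.: The minimum of potential energy of a system of point charges. Discrete Math. Appl. {\bf 3}, 75--81 (1993)

\bibitem{Z0} Zorii, N.: A theory of inner Riesz balayage and its applications. Bull. Pol. Acad. Sci. Math. {\bf 68}, 41--67 (2020)

\bibitem{Z1} Zorii, N.: Minimum Riesz energy problems with external fields. arXiv:2209.05891 (2022)

\bibitem{Z} Zorii, N.: Inner Riesz pseudo-balayage and its applications to minimum energy problems with external fields. arXiv:2301.00385 (2023)

\bibitem{Z2} Zorii, N.: Inner Riesz balayage in minimum energy problems with external fields. arXiv:2306.12788 (2023)

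\bibitem{Z3} Zorii, N.: On Fuglede's problem on pseudo-balayage for signed Radon measures of infinite energy. arXiv:2406.11874 (2024)

\end{thebibliography}
\end{document}
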